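\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F_2}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\pr{\mathrm{pr}}
\newcommand\Ext{\mathrm{Ext}}

\begin{document}
\title[On the converse of the Milnor fibration theorem]
{On the converse of the Milnor fibration theorem for real algebraic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial map $f:(X,0)\to(\R^p,0)$ with an isolated critical point on a real algebraic isolated singularity gives an open book structure on the link of $X$. We determine which open books with non-empty binding arise in this way, in every dimension and for every $p\ge2$: it is necessary and sufficient that the underlying manifold be a boundary. The map can be chosen so that $f/|f|$ is the given fibration and is equivalent to the tubular fibration. In particular, every Neuwirth--Stallings fibration with non-empty link is the Milnor fibration of a polynomial map on an algebraic germ homeomorphic to $\R^n$.
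\end{abstract}
\maketitle

\section{Preliminary}
Let $n>p\ge2$ and put $q=n-p$. Let $M$ be a closed smooth manifold of dimension $n-1$, not necessarily connected or orientable. We call a smooth map $g:M\to\R^p$ an {\em open book} if
\begin{equation}\label{ob}
dg(T_xM)+\R\, g(x)=\R^p\quad\text{for every }x\in M .
\end{equation}
Then $0$ is a regular value, $K=g^{-1}(0)$ is the {\em binding}, and $g/|g|:M\setminus K\to S^{p-1}$ is a locally trivial fibration. The closures of its fibers are the {\em pages}. These are exactly the higher open book structures of \cite{AT}. For $M=S^{n-1}$ they are the Neuwirth--Stallings fibrations of \cite{Lo}. Two open books $g,g'$ are {\em equivalent} if $g'\circ\varphi=\mu g$ for a diffeomorphism $\varphi$ and a positive function $\mu$. The projection $\pr$ of the unit sphere $S(\R^p\oplus\R^q)$ to $\R^p$ is the {\em trivial} open book.

\begin{Lemma}\label{stable}
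The members of a smooth family of open books $g_s$, $0\le s\le1$, are equivalent.
\end{Lemma}
\begin{proof}
By (\ref{ob}) we can solve $\partial_sg_s+dg_s(v_s)=\kappa_sg_s$ for a vector field $v_s$ and a function $\kappa_s$. Integrate $v_s$.
\end{proof}

\subsection{Connected sums}
At a point of $K$ there are coordinates $z=(z',z'')\in\R^p\times\R^{q-1}$ in which $g$ is a positive multiple of $z'$. Gluing two such punctured charts by $z\mapsto\eps z/|z|^2$ defines a {\em connected sum} of open books.

\begin{Lemma}\label{sum}
A connected sum of $(M,g)$ with the trivial open book is equivalent to $(M,g)$.
\end{Lemma}
\begin{proof}
Let $T$ be the transition from the chosen chart on the sphere to a stereographic one. The maps $T(sz)/s$, followed by a linear homotopy, deform $T$ through such transitions to $(z',z'')\mapsto(z',Az'')$ with $A$ orthogonal. For this chart the assertion is clear by inversion. Apply Lemma \ref{stable}.
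\end{proof}

\subsection{Corners and projections}
Let $C$ be an $n$-manifold with corners and with compact boundary. Let $y_i\ge0$ be defining functions of its facets and put $\rho=\prod y_i$. A vector $v$ at a boundary point is {\em inward} if $dy_i(v)>0$ for every $y_i$ vanishing there. If a vector field $\xi$ is inward along $\partial C$, then $\xi(\log\rho)\to+\infty$ at $\partial C$. So for small $\eps$ the {\em transversal} $\Sigma=\{\rho=\eps\}$ is transverse to $\xi$. The flow gives a submersion $k_\xi$ from a neighborhood of $\partial C$ to $\Sigma$, which is a homeomorphism on $\partial C$.

A {\em projection along} a compact set $D\subset\partial C$ is a germ along $D$ of a submersion $\psi$ from $C$ to an $(n-1)$-manifold, such that $\psi$ is injective on $D$ and $\ker d\psi$ contains an inward vector at every point of $D$. For an inward field $\xi$ and a transversal close to $\partial C$, the map $\psi\circ k_\xi$ is again a projection along $D$. It is isotopic to $\psi$, because the inward fields form a convex set. We call this operation {\em changing the kernel to $\xi$}.

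\section{Milnor fibration}
Let $X\subset\R^N$ be a real algebraic set containing $0$, such that $X\setminus\{0\}$ is non-singular of dimension $n$ near $0$. Let $f:\R^N\to\R^p$ be a polynomial map with $f(0)=0$. We say that $f$ has an {\em isolated singularity} on $X$ if $f|X\setminus\{0\}$ is a submersion near $0$. Milnor's argument (\S11, \cite{Mi}) then gives an open book structure on the link $X\cap S_\eps$. For $p=2$, $f$ is a mixed polynomial. Oka \cite{Oka} gave conditions on the Newton boundary under which a mixed polynomial has equivalent spherical and tubular Milnor fibrations, satisfies Thom's $a_f$-condition and has a stable boundary.

We consider the converse problem: which fibrations occur? For $X=\R^n$, Looijenga \cite{Lo} realized the fibrations with antipodal symmetry, and so the connected sum of any fibration with a second, suitably oriented, copy of itself. This led to the list of dimensions in which non-trivial examples exist (\cite{CL,AHSS}). Benedetti and Shiota \cite{BS} conjectured that every fibered link in $S^3$ occurs, and proved a weak form, up to blowing up. Bode \cite{Bo} realized a large class of these links. Every fibration of a sphere occurs if $f$ need not be polynomial (\cite{KN}), and every knot occurs if $f$ may have critical points off its zero set (\cite{AKknots}). On complex surface singularities, the functions $f\bar g$ were studied in \cite{PS}. When there is no map, the answer is the theorem of Akbulut and King \cite{AK}: a closed manifold is the link of a real algebraic isolated singularity if and only if it is a boundary. In this paper we prove the corresponding theorem for maps.

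\begin{Definition}
The pair $(X,f)$ {\em realizes} the open book $(M,g)$ if $f$ has an isolated singularity on $X$ and there is a diffeomorphism $\varphi:M\times(0,\eps]\to X\cap B_\eps\setminus\{0\}$ such that
\[
|\varphi(x,r)|=r,\qquad f(\varphi(x,r))=\mu(x,r)\,g(x),
\]
where $\mu>0$, $\partial\mu/\partial r>0$, and $\mu\to0$ as $r\to0$.
\end{Definition}

In this case the spherical Milnor fibration $f/|f|$ is the given open book on every small sphere. The curves $r\mapsto\varphi(x,r)$ carry the tubular Milnor fibration to it.

\begin{Theorem}\label{main}
Let $n>p\ge2$ and let $g:M^{n-1}\to\R^p$ be an open book with non-empty binding. Then $(M,g)$ is realized by a polynomial map on a real algebraic set if and only if $M$ is the boundary of a compact manifold.
\end{Theorem}

No orientation is involved. The condition is necessary, because the link bounds a neighborhood of the exceptional set in a resolution of $X$.

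For the converse we follow the outline of \cite{AK}: cut a null-cobordism into balls by hypersurfaces, join these balls to the boundary by tubes, make the hypersurfaces algebraic, and contract them to a point. The difficulty for maps is to avoid critical points. The pages are necessarily tangent to some intersections of the hypersurfaces, and each extra ball must carry the trivial open book. We treat the first point in this section, by a mirror symmetry. The second is treated in \S3 and \S4.

\subsection{Mirror maps}
\begin{Lemma}\label{link}
Let $g$ be a map to $\R^p$ defined near $\partial C$. Assume that at every point of $\partial C$,
\begin{equation}\label{corner}
\begin{split}
&(v,\kappa)\mapsto dg(v)-\kappa g\ \text{ maps $TC\oplus\R$ onto $\R^p$,}\\
&\text{and its kernel contains a pair with $v$ inward.}
\end{split}
\end{equation}
Here $C$, $g$ and the $y_i$ need only be $C^1$, and smooth off $\partial C$.
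\begin{enumerate}
\item Near $\partial C$ there are a continuous inward field $\xi$ and a continuous function $\kappa$, smooth where the data are smooth, with $\xi g=\kappa g$.
\item For small $\eps$, the restriction of $g$ to $\{\rho=\eps\}$ is an open book. Its class does not depend on $\eps$ or on the $y_i$, and it is constant in a deformation which preserves {\rm(\ref{corner})}.
\end{enumerate}
\end{Lemma}
We call this open book the {\em link of $g$}.
\begin{proof}
In a chart at a boundary point, project the pair of (\ref{corner}) orthogonally to the kernels at nearby points. Patching by a partition of unity gives (1). As $\xi(\log\rho)\to+\infty$, the field $\xi$ is transverse to the levels of $\rho$. Since $\xi g\in\R g$, the surjectivity in (\ref{corner}) gives (\ref{ob}) on each level, and the flow gives equivalences between transversals. In a compact family which is $C^1$-continuous in the corner coordinates, one $\eps$ works for all members. So Lemma \ref{stable} applies.
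\end{proof}

Condition (\ref{corner}) is $C^1$-open. Multiplying $g$ by a positive function changes neither this condition nor the link. If $\psi$ is a projection along $\partial C$ onto an open book $(M',g')$, then $g'\circ\psi$ satisfies (\ref{corner}) and its link is $(M',g')$.

Let $W$ be an $n$-manifold without boundary. A system of {\em walls} is a finite family of compact smooth hypersurfaces $E_i$ without boundary which have normal crossings. Put $E=\bigcup E_i$. We always fix compatible tubular neighborhoods, called {\em collars}. Thus near a point which lies exactly on the walls $E_i$, $i\in I$, there are coordinates $(z,t_I)$ such that $t_i$ is the fiber coordinate of the $i$-th collar, up to sign, and the $i$-th retraction sets $t_i=0$. Cutting $W$ along $E$ gives a manifold with corners, whose components are the {\em chambers}.

\begin{Definition}
Let $E_0,\dots,E_l$ be walls, where $E_0$ may be empty. A {\em mirror map} is a map $g:U\setminus E\to\R^p$, with $U$ a neighborhood of $E$, which in the above charts has the form
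\[
g=\begin{cases}\gamma(z,(|t_i|)_{i\in I}),&0\notin I,\\
\mathrm{sign}(t_0)\,\gamma(z,(|t_i|)_{i\in I}),&0\in I,\end{cases}
\]
with $\gamma$ smooth, and which satisfies (\ref{corner}) on every chamber. Its link is the disjoint union of its links on the chambers.
\end{Definition}

\subsection{Algebraic models}
\begin{Proposition}\label{alg}
The link of a mirror map is realized by a polynomial map on a real algebraic set.
\end{Proposition}
\begin{proof}
Replacing $W$ by the double of a compact neighborhood of $E$, we assume that $W$ is closed. Change the smooth structure along $E$ by taking $\mathrm{sign}(t_i)|t_i|^{3/2}$ as the new collar coordinates. These extend to smooth sections $h_i$ of Euclidean line bundles $L_i$, vanishing transversely and exactly on $E_i$. Put $y_i=|h_i|^{2/3}$, so that $y_i=|t_i|$ near $E_i$.

We use the following form of the Nash--Tognoli theorem (\cite{BT}; \S2.8, \cite{AKbook}): a closed manifold with a map to a product of real projective spaces is diffeomorphic to a non-singular algebraic set on which the map is homotopic to a regular map. So we assume that $W$ is a non-singular algebraic set and that the $L_i$ are algebraic subbundles of $W\times\R^k$.

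There is a smooth map $\Gamma:W\times\R^{l+1}\to\mathrm{Hom}(\R^k,\R^p)$ such that, near $E$,
\begin{equation}\label{Gamma}
g(w)=\Gamma(w,y(w))\,\frac{h_0(w)}{|h_0(w)|}.
\end{equation}
Indeed, in a chart take $\gamma(z,y_I)\otimes e^*$ for a suitable unit frame $e$ of $L_0$, and patch by a partition of unity on $W$.

Now perturb the sections $h_i$ and the map $\Gamma$ slightly in the $C^1$ topology, and define $E_i$, $y_i$ and $g$ by the same formulas. Then $(z,h_I)$ are still local coordinates. On each orthant we have $h_i=\pm y_i^{3/2}$ in a unit frame, and $h_0/|h_0|=\pm e$. Hence $g$ is a $C^1$ function of $(z,y_I)$ up to the boundary, and it is $C^1$-close to the original one. So (\ref{corner}) persists along the linear homotopy, and the link is unchanged by Lemma \ref{link}. By the Weierstrass theorem we may therefore assume that the $h_i$ are regular and $\Gamma$ is polynomial.

The compact algebraic set
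\[
\widetilde W=\{(w,y)\in W\times\R^{l+1}\,|\,y_i^3=|h_i(w)|^2,\ i=0,\dots,l\}
\]
projects homeomorphically to $W$. Where $\rho=\prod y_i\neq0$, it is non-singular and the projection is a diffeomorphism. The map $\Gamma h_0=y_0^{3/2}g$ is regular on $\widetilde W$. Embed $\widetilde W$ biregularly in a unit sphere, as the zero set of polynomials $P_j$. Write $\Gamma h_0=G_1/G_2$ and $\rho=\rho_1/\rho_2$ with polynomials $G_i,\rho_i$, where $G_2,\rho_2>0$ on $\widetilde W$. For $d$ larger than all the degrees, put
\[
X=\{(\rho(x)x,\rho(x))\,|\,x\in\widetilde W\},\qquad f(\mathbf z,r)=r^dG_1(\mathbf z/r).
\]
Then $f$ is polynomial, and $X$ is the algebraic set
\[
|\mathbf z|^2=r^2,\quad r^dP_j(\mathbf z/r)=0,\quad r^d\bigl(r\rho_2(\mathbf z/r)-\rho_1(\mathbf z/r)\bigr)=0 .
\]
The map $x=\mathbf z/r$ is a biregular isomorphism from $X\setminus\{0\}$ to $\widetilde W\setminus\{\rho=0\}$. The distance from the origin becomes $\sqrt2\,\rho$, and $f$ becomes $\nu g$ with $\nu=G_2\,\rho^d\,y_0^{3/2}$.

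Take $\xi,\kappa$ as in Lemma \ref{link}. Then $\xi f=(\kappa+\xi\log\nu)f$, and the coefficient is positive near $E$. So the image of $df$ contains $\R g$. Modulo $\R g$ it equals the image of $dg$. Hence $f$ is a submersion on $X\setminus\{0\}$ near $0$. The flow of $\xi$, parametrized by the distance from the origin, gives $\varphi$.
\end{proof}

\section{Null-cobordism and cell decomposition}
From now on, $(M,g)$ is an open book and $M$ is a boundary. Embed $M$ in the unit sphere of a Euclidean space. On the punctured cone $M^c=\{sx\,|\,x\in M,\ 0<s\le1\}$ put $G(sx)=s\,g(x)$ and $\pi(sx)=x$. By (\ref{ob}), $G$ is a submersion. Let $\zeta_x=\ker dG_x$, and let $\Pi_x$ be the orthogonal projection of the Euclidean space onto $\zeta_x$. We have isomorphisms
\begin{equation}\label{can}
(dG,\Pi_x):T_{sx}M^c\to\R^p\oplus\zeta_x .
\end{equation}

\subsection{The folded tangent bundle}
For walls $H=(H_1,\dots,H_m)$ in a manifold $W$, let $T^H$ be the bundle obtained by cutting $TW$ along each $H_i$ and regluing by the reflection $\partial/\partial t_i\mapsto-\partial/\partial t_i$. This bundle comes from the theory of folds (\cite{El}). We will extend (\ref{can}) over a null-cobordism, with $T^H$ in place of the tangent bundle.

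Let $R$ be the Thom spectrum of $1-\gamma_1$ over $\R P^\infty$, where $\gamma_1$ is the tautological bundle, and let $R_m$ be its $m$-fold smash power. The bottom cell gives a map $S^0\to R_m$. The next lemma is in the spirit of \cite{KP} and \cite{Ma}. Cohomology has coefficients in $\F$, and $\cA$ is the Steenrod algebra.

\begin{Lemma}\label{kill}
Let $Y$ be a connective spectrum of finite type. If $x\in\pi_d(Y)$ has zero Hurewicz image modulo $2$, then $x$ maps to zero in $\pi_d(Y\wedge R_m)$ for large $m$.
\end{Lemma}
\begin{proof}
Suppose that $x$ has Adams filtration at least $s\ge1$, and put $t=s+d$. We first show that its image has filtration at least $s+1$ for large $m$.

The map $\cA\to H^*(MO)$ given by the Thom class is injective (\cite{Th}). The map $H^*(MO)\to H^*(R_m)$ is injective in degrees at most $m$. Let $\cA(k)$ be the finite Hopf subalgebra generated by $Sq^1,\dots,Sq^{2^k}$, with $2^{k+1}>t$. For large $m$, the Thom class thus generates a copy of $\cA(k)$ in $H^*(R_m)$. A finite Hopf algebra is self-injective, so there is an $\cA(k)$-linear retraction onto this copy. Truncating above degree $t$, we get a map $H^*(R_m)\to\cA/\cA^{>t}$ which sends the Thom class to $1$. It is $\cA$-linear for degree reasons. Hence $H^*(Y\wedge R_m)\to H^*(Y)$ factors through $H^*(Y)\otimes\cA/\cA^{>t}$. This module agrees with the free module $H^*(Y)\otimes\cA$ in degrees at most $t$, so its group $\Ext^{s,t}_{\cA}(-,\F)$ is zero. This proves the claim.

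By assumption $x$ has filtration at least $1$. Repeating the step, we make the filtration larger than $d$. The module $H^*(R)$ is free over $\cA(0)$, and so is $H^*(Y\wedge R_m)$. For a connective $\cA(0)$-free module, $\Ext^{s,t}_{\cA}=0$ when $t-s<s$, by Adams' vanishing theorem \cite{Ad}. The integral homology groups of $R$ are finite $2$-groups. So the homotopy groups of $Y\wedge R_m$ are finite $2$-groups and its Adams spectral sequence converges. Thus the image of $x$ is zero.
\end{proof}

\begin{Lemma}\label{formal}
There are a compact manifold $W_0$ with $\partial W_0=M$, walls $H_1,\dots,H_m$ in its interior, an extension of the bundle $\pi^*\zeta$ to a bundle $\zeta$ on $W=W_0\cup_MM^c$, and an isomorphism $\Phi:T^H\to\R^p\oplus\zeta$ on $W$ which equals {\rm(\ref{can})} on $M^c$.
\end{Lemma}
\begin{proof}
Let $Y$ be the Thom spectrum of $q-\gamma_q$ over $BO(q)$. By (\ref{can}), $M$ defines an element of $\pi_{n-1}(Y)$. Its Hurewicz image is given by the Stiefel--Whitney numbers of $\zeta$. These are the numbers of $M$, so they vanish. By Lemma \ref{kill} and the Pontryagin--Thom theorem, we obtain $W_0$, an extension of $\zeta$, line bundles $L_i$ trivialized on $M^c$, and a stable isomorphism
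\[
TW\oplus\R^m\cong\R^p\oplus\zeta\oplus L_1\oplus\dots\oplus L_m
\]
which extends (\ref{can}). Let $H_i$ be the zero set of a generic section of $L_i$ equal to $1$ on $M^c$.

The bundle $T^H\oplus\bigoplus L_i$ is obtained from $TW\oplus\R^m$ by regluing, along $H_i$, the plane spanned by $\partial/\partial t_i$ and the $i$-th unit vector by $-1$. Rotating this plane through the angle $\pi$ across the collar undoes the regluing. This is well defined for one-sided $H_i$ also, since changing the sign of $t_i$ reverses both the direction of crossing and the orientation of the plane. So the two bundles are isomorphic, by the identity outside the collars. Cancelling the $L_i$, we get $\Phi$ as a stable isomorphism.

As $O/O(n)$ is $(n-1)$-connected, $\Phi$ exists unstably outside one ball in each component of $W_0$. The remaining obstruction lies in the kernel of $\pi_{n-1}O(n)\to\pi_{n-1}O$. This group is generated by $[TS^n]$. It has order at most $2$ for odd $n$, and it is detected by the Euler number for even $n$. A connected sum with the torus $T^n$ inside the ball changes the obstruction by a generator. For even $n$, a connected sum with $S^2\times S^{n-2}$ changes it by the opposite generator. So the obstruction can be removed.
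\end{proof}

\subsection{Star-shaped cells}
A {\em cell} of a system of walls is the closure of a component of the set of points which lie on exactly a given collection of walls. A compact $k$-manifold with corners is {\em star-shaped} if it embeds in $\R^k$, with $0$ in its interior, so that $-x$ is inward at every boundary point $x$. Products of star-shaped manifolds are star-shaped.

\begin{Lemma}\label{cells}
Given $\delta>0$, we can add two-sided walls to $H_1,\dots,H_m$ so that every cell is an embedded manifold with corners whose faces are cells, and the following hold.
\begin{enumerate}
\item One cell $P$ is a punctured neighborhood of the vertex in $M^c$. The field $-s\,\partial/\partial s$ is inward along $\partial P$, and $\pi$ maps each facet of $P$ to a set of diameter less than $\delta$.
\item All other cells are star-shaped.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take a fine smooth triangulation of $W_0$ in which $M$ and the $H_i$ are subcomplexes. Extend it conically over $M^c$, with vertex $o$. Let $\lambda_v$ be the barycentric coordinates, and fix $0<c<1/(n+1)$.

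On the open star of a simplex $\Delta$ we have continuous vector fields of two kinds, defined affinely in each simplex. These are $e_{vj}=v-j$ for vertices $v,j$ of $\Delta$, and the radial field $r_a$ from an interior point $a$ of $\Delta$. They are tangent to the $H_i$, and
\[
e_{vj}\lambda_u=\delta_{uv}-\delta_{uj},\qquad r_a\lambda_u=\lambda_u-\lambda_u(a).
\]
Let $\phi_v$ be a smoothing of the locally Lipschitz function $\lambda_v$ by convolution. Since the fields are continuous, the derivatives of $\phi_v$ along them approximate the above values uniformly on compact sets. Only finitely many fields and compact sets occur below, and we take the smoothing fine enough for all of them.

The new walls are $\{\phi_v=c\}$. Consider a point where $\phi_v=c$ for $v\in V_0$, $\phi_v>c$ for $v\in V_+$, and $\phi_v<c$ otherwise. Then $V_+$ contains some vertex $j$, and $V_0\cup V_+$ spans a simplex $\Delta$ whose open star contains the point. The fields $e_{vj}$, $v\in V_0$, show that the new walls and the $H_i$ have normal crossings.

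For $\Delta=\{o\}$ we get $P=\{\phi_v\le c\text{ for all }v\ne o\}$. Here $r_o=s\,\partial/\partial s$, and $r_o\phi_v$ is close to $c$ on $\{\phi_v=c\}$. This gives (1).

For $\Delta\neq\{o\}$, choose $a$ in the interior of $\Delta$ with $\lambda_v(a)=c$ for $v\in V_0$ and $\lambda_v(a)>c$ for $v\in V_+$. The $H_i$ which meet the open star contain $\Delta$, and they cut the star into cones with vertex $a$. Let $\tau$ be the intersection of one of these closed cones, of any dimension, with
\[
\{\phi_v=c\ (v\in V_0),\quad\phi_v\ge c\ (v\in V_+),\quad\phi_v\le c\ \text{otherwise}\}.
\]
Correct $r_a$ by a small combination of the $e_{vj}$ to make it tangent to $\tau$, and approximate it by a smooth field $r$ on $\tau$. It points outward on the facets given by the new walls. After a small perturbation it also points outward on the facets given by the $H_i$. Outside a prescribed small neighborhood of $a$, it increases $\sum_v(\phi_v-\lambda_v(a))^2$.

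Take coordinates centered at $a$ in which the $H_i$ are coordinate hyperplanes and the $e_{vj}(a)$, $v\in V_0$, are coordinate directions. Let $\varpi$ be the projection which forgets these directions. Near $a$, the set $\{\lambda_v=c,\ v\in V_0\}$ is a Lipschitz graph over a ball, and on it $d\varpi(r_a)=\varpi+o(|\varpi|)$. Fix a small such ball. For a fine smoothing, $\varpi$ identifies $\tau$ near $a$ with an orthant of a coordinate subspace in this ball, and $r$ increases $|\varpi|$ on a fixed annulus. On the annulus, interpolate between $r$ and the radial field from an interior point $a'$ of the orthant close to $0$.

We obtain an outward field on $\tau$ which is radial near $a'$, and all of whose backward orbits tend to $a'$. Its flow gives a star-shaped embedding. In particular each $\tau$ is connected, so these sets are the cells other than $P$.
\end{proof}

\section{Construction of mirror maps}
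We will replace each wall by many parallel copies. The new chambers are products of cells with cubes. On each of them we put the trivial open book, and we let its position vary slowly from one chamber to the next.

\subsection{Extension of projections}
Let $C\subset\R^n$ be star-shaped, and consider projections to the unit sphere $S^{n-1}$. Those of the form $x\mapsto\Lambda x/|\Lambda x|$ with $\Lambda\in GL_n(\R)$ are called {\em linear}. An isomorphism of $\R^n$ is {\em compatible} with a projection $\psi$ at a boundary point if it has the form
\[
\lambda\,d\psi+\omega\otimes\psi ,
\]
where $\lambda>0$ and the covector $\omega$ is negative on the inward vectors of $\ker d\psi$. For example, $\Lambda$ is compatible with its linear projection. The compatible isomorphisms form a non-empty convex set, so they can be carried along any isotopy of projections.

A union $D$ of facets of $C$ is {\em shrinkable} if there is a point $b\in D$ with $D+\R_{\ge0}\,b\subset\R_{>0}\,D$. Then the gradient flow of the sphere toward $b/|b|$ maps the radial image of $D$ into itself and contracts it to a point.

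\begin{Lemma}\label{ext}
Let $Q$ be a cube and let $B$ be a subcomplex of a cubical subdivision of $Q$. For each face $F$ of $B$ let $D_F$ be shrinkable, with $D_{F'}\supset D_F$ for $F'\subset F$. Put $\cD=\bigcup F\times D_F$. Let $\psi$ be a germ along $\cD$ of a smooth family of projections. Let $\Phi:Q\times C\to GL_n(\R)$ be continuous and compatible with $\psi$ on $\cD$. Then $\psi$ extends to a family of projections along $Q\times\partial C$, and $\Phi$ is homotopic relative to $\cD$ to a map compatible with this extension.
\end{Lemma}
\begin{proof}
Step 1. {\em Let $\psi^s$ be an isotopy of families along $\cD$. An extension of $\psi^0$ to $Q\times\partial C$ continues to an extension of the isotopy.}

Choose inward fields $\xi^s$, depending on $u\in Q$, which lie in $\ker d\psi^s$ near $\cD$, and in the kernel of the given extension for $s=0$. Take a transversal $\Sigma$ very close to $\partial C$. Near $\cD$ we have $\psi^s=j^s\circ k_{\xi^s}$ with $j^s=\psi^s|\Sigma$. The $j^s$ are families of embeddings near one compact subset of $Q\times\Sigma$ whose interior contains all the sets $k_{\xi^s}(\cD)$. The family $j^0$ extends to diffeomorphisms $\Sigma\to S^{n-1}$. Extend $j^s$ by the isotopy extension theorem with parameters, and compose with $k_{\xi^s}$.

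Step 2. {\em $\psi$ is isotopic along $\cD$ to a linear family $\Lambda_u$.}

We use induction on the faces. Suppose that $\psi$ is linear for $u$ near $\partial F$. For $u$ near $F$, perform the following moves along $D_F$. Change the kernel to $-x$, so that $\psi=j_u(x/|x|)$. Precompose $j_u$ with the flow toward $b/|b|$ for a long time, so that only its values near $b/|b|$ are used. Let $\Lambda_u$ be the derivative at $b/|b|$ of $|x|\,j_u(x/|x|)$. The linear projection of $\Lambda_u$ has the same $1$-jet there as $j_u$, so the normalized straight line between them is an isotopy of embeddings near this point. Follow this isotopy, and finally undo the flow.

Where $\psi$ is already linear, only the flow and its inverse act. We let their time fall to zero there, so the isotopy is stationary near $\partial F$. Cut it off outside a small neighborhood of $F$. This is allowed, since $D_{F''}\subset D_F$ for $F''\supset F$.

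Step 3. Carry $\Phi$ along the isotopy of Step 2, by homotopy extension. We obtain $\Phi^1$ with $\Phi^1=\Lambda_u$ on $\cD$. Each $D_F$ is contractible, so $(Q\times C,\cD)\to(Q,B)$ is a homotopy equivalence of pairs. Hence $\Lambda_u$ extends smoothly over $Q$ in such a way that $\Lambda$ is homotopic to $\Phi^1$ relative to $\cD$. The linear family of $\Lambda$ is defined along $Q\times\partial C$. Starting from it, run the isotopy of Step 2 backward by Step 1, and carry $\Lambda$ along. This gives the extension. On $\cD$ the total homotopy of $\Phi$ is a path followed by its inverse, so it can be made stationary.
\end{proof}

\subsection{Coherent families}
The map $(G,\Pi_x)$ on $M^c$ is homogeneous, with invertible derivative at $x$. So for small $\delta$,
\[
\chi_x=\frac{(g,\Pi_x)}{|(g,\Pi_x)|}
\]
embeds the $10\delta$-ball of $M$ about $x$ in $S(\R^p\oplus\zeta_x)$, for every $x\in M$. Note that $\pr\circ\chi_x$ is a positive multiple of $g$. Take the walls of Lemma \ref{cells} for this $\delta$. Take thin collars, parametrized by $|t_i|\le3$. For the added walls, $t_i$ has a global sign, which we take negative on $P$. For the walls $H_i$ we choose a sign along each cell. Put
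\[
\alpha_i^-=1,\qquad\alpha_i^+=\begin{cases}1&\text{for the walls }H_i,\\-1&\text{for the added walls.}\end{cases}
\]

For a cell $\tau$, let $I=I(\tau)$ be the set of walls containing it, and put
\[
C_\tau=\tau\times[-1,1]^I\ni(w,a),\qquad Q_\tau=[-1,1]^I\ni u .
\]
Here $C_\tau$ is a model of a chamber and $Q_\tau$ is a parameter space. For $\tau\ne P$ we regard $C_\tau$ as a star-shaped subset of $\R^n$.

A cell $\sigma\supsetneq\tau$ is determined by $J=I(\tau)\setminus I(\sigma)$ and by the signs $\eps_i$ of $t_i$ on $\sigma$, $i\in J$. We identify $Q_\sigma$ with the face $\{u_i=\eps_i,\ i\in J\}$ of $Q_\tau$. We embed $C_\tau$ in $C_\sigma$ through the collars, by
\begin{equation}\label{emb}
a_i=\alpha_i^{\eps_i}(1-|t_i|),\qquad i\in J .
\end{equation}
(If the signs chosen for some $t_j$ along $\sigma$ and $\tau$ differ, then $u_j$ changes sign and $a_j$ does not.) Put
\[
D_\tau^\sigma=\bigl(\partial\tau\times[-1,1]^I\bigr)\cup\bigcup_{i\in J}\{a_i=\alpha_i^{\eps_i}\}\ \subset\ \partial C_\tau\cap\partial C_\sigma .
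\]
For $\tau\subsetneq\sigma'\subsetneq\sigma$ we have
\begin{equation}\label{incl}
D_\tau^{\sigma'}\subset D_\tau^\sigma,\qquad D_\tau^{\sigma'}\subset\partial\sigma'\times[-1,1]^{I(\sigma')}\subset D_{\sigma'}^\sigma .
\end{equation}
The set $D_\tau^\sigma$ is shrinkable. Indeed, take $b=(0,\beta)$ with $\beta_i=\alpha_i^{\eps_i}$ for $i\in J$ and $\beta_i=0$ otherwise. If $\|w\|$ denotes the gauge function of $\tau$, the cone over $D_\tau^\sigma$ is given by
\[
\max\bigl(\|w\|,\ \max_{i\in J}\beta_ia_i\bigr)\ \ge\ \max\bigl(\max_{i\notin J}|a_i|,\ \max_{i\in J}(-\beta_ia_i)\bigr).
\]
Adding a positive multiple of $b$ preserves this inequality, and $-b$ violates it.

By induction on dimension, choose a vector field $\eta_\sigma$ on each cell $\sigma$ which equals $\eta_\tau+(1-|t_i|)\,\partial/\partial|t_i|$ on the collar of each facet $\tau$. Then $\xi_\tau=\eta_\tau-\sum a_i\,\partial/\partial a_i$ is inward along $\partial C_\tau$, and $\xi_\sigma$ restricts to $\xi_\tau$ under (\ref{emb}). Let $\psi_P$ be the projection along $\partial P$ to $M$ which is obtained from $\pi$ by changing the kernel to $\xi_P$.

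For a cell $\tau\subset\partial P$ put $O_\tau=\{u\in Q_\tau\,|\,\text{all }u_i\le0\}$, and call $u$ {\em exceptional} if all $u_i<0$. For other cells $O_\tau$ is empty and no $u$ is exceptional.

Choose smooth maps $x_\tau$ from a neighborhood of $O_\tau$ to the $3\delta$-neighborhood of $\pi(\tau)$ in $M$. We require that $x_\tau$ be independent of $u_i$ near $u_i=-1$, and that $x_\tau=x_\sigma$ on $Q_\sigma$ near the non-exceptional points. To get them, fix a point in the $\pi$-image of each facet of $P$. Average the points of the facets containing $\tau$ with weights $\theta(u_i)$, where $\theta\ge0$ vanishes near $-1$ and is positive on $[-\frac12,1]$. Give one of these points an extra weight, supported among the exceptional $u$ and equal to $1$ on $[-1,-\frac12]^I$. Then retract to $M$.

\begin{Lemma}\label{family}
For the cells $\tau\ne P$ there are Euclidean bundles $\zeta_\tau$ of rank $q$ over $Q_\tau$, and smooth families of projections $\psi_\tau(u,\cdot)$ along $\partial C_\tau$ to $S(\R^p\oplus\zeta_{\tau,u})$, $u\in Q_\tau$, with the following properties.
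\begin{enumerate}
\item[(a)] For $u\in O_\tau$, we have $\zeta_{\tau,u}=\zeta_{x_\tau(u)}$, and $\psi_\tau=\chi_{x_\tau(u)}\circ\psi_P$ near $D_\tau^P$.
\item[(b)] For non-exceptional $u\in Q_\sigma\subset\partial Q_\tau$, we have $\zeta_{\tau,u}=\zeta_{\sigma,u}$, and $\psi_\tau=\psi_\sigma$ near $D_\tau^\sigma$.
\item[(c)] $\psi_\tau$ is constant along $\xi_\tau$, and independent of $u_i$ near $u_i=\pm1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
First we construct the bundle data. Using the collars, define
\[
e_\tau:Q_\tau\times C_\tau\to W,\qquad e_\tau(u,w,a)=(w,t),\quad t_i=u_i(1-\alpha_i^{\pm}a_i),
\]
where $\pm$ is the sign of $u_i$. Identify $TC_\tau=T\tau\oplus\R^I$ with $e_\tau^*T^H$, sending $\partial/\partial a_i$ to the continuous section of $T^H$ which is $\partial/\partial t_i$ for $t_i<0$. For $t_i>0$ this section is $-\alpha_i^+\,\partial/\partial t_i$. So by (\ref{emb}), these maps and identifications for $\tau$ and $\sigma$ agree on $Q_\sigma\times C_\tau$. This is the reason for using $T^H$.

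By induction on $|I(\tau)|$ we choose $\zeta_\tau$, together with an isomorphism from $e_\tau^*\zeta$ to the pull-back of $\zeta_\tau$. Over $O_\tau$ take $\zeta_{x_\tau(u)}$ and the isomorphism $\Pi_{x_\tau(u)}$. Over the non-exceptional part of $\partial Q_\tau$ take the previous choices. They extend over $Q_\tau$, because $C_\tau$ is contractible. We take the bundles smooth, and constant in $u_i$ near $\pm1$. Composing with the isomorphism of Lemma \ref{formal}, we get
\[
\Phi_\tau(u,c):T_cC_\tau\to\R^p\oplus\zeta_{\tau,u},\qquad(u,c)\in Q_\tau\times C_\tau .
\]

Let $\cD_\tau\subset Q_\tau\times\partial C_\tau$ be the set along which (a) and (b) prescribe $\psi_\tau$. We regard the $\Phi_\tau$ as one object, on the complex obtained by gluing the spaces $Q_\tau\times C_\tau$ along the sets in (b). Every homotopy below is extended over this complex.

On $O_\tau\times D_\tau^P$, we have $\Phi_\tau=(dG,\Pi_{x_\tau(u)}\Pi_{\pi(e)})$ at the point $e=e_\tau(u,c)\in\partial P$. Deform it linearly to $(dG,\Pi_{x_\tau(u)})$, noting that the two maps agree on $\ker dG$. Move $e$ linearly in the collars to $c$. The result is compatible with $\chi_{x_\tau(u)}\circ\pi$ on $P$. Carry it along the isotopy from $\pi$ to $\psi_P$. These homotopies agree on the glued sets. So we may assume that $\Phi_\tau$ is compatible with the projection in (a).

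Now we construct $\psi_\tau$ by induction on $|I(\tau)|$, deforming $\Phi_\tau$ to be compatible with it. By (\ref{incl}) and the induction hypothesis, the prescriptions (a) and (b) agree on their overlaps. Extend those of (b) constantly in the $u_i$ near $\pm1$. By (c), this defines a smooth germ along $\cD_\tau$. It is constant along the inward field $\xi_\tau$. For each $u$ it is injective on the prescribed set, being the restriction of a single $\psi_\sigma$ or of $\chi_{x_\tau(u)}\circ\psi_P$. So it is a family of projections, and $\Phi_\tau$ is compatible with it.

Apply Lemma \ref{ext} with $B=\partial Q_\tau\cup O_\tau$, subdivided by the hyperplanes $u_i=0$. Change the kernel of the extension to $\xi_\tau$. Precompose with a small self-map of $Q_\tau$ which collapses a thin collar of each facet. This gives (c), and does not alter the germ along $\cD_\tau$. The resulting homotopy of $\Phi_\tau$ is relative to $\cD_\tau$. So it extends over the complex without changing the data on the earlier cells or on any set $O_{\tau'}\times D^P_{\tau'}$.
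\end{proof}

\subsection{Parallel walls}
\begin{Proposition}\label{bubbles}
There is a mirror map with $E_0=\emptyset$ whose link is $(M,g)$ on one chamber $P$, and is the trivial open book on every other chamber. No facet has $P$ on both sides.
\end{Proposition}
\begin{proof}
Cut $W$ along each wall and insert a bundle of intervals, with coordinate $s_i\in[-1,1]$. Thus a cell $\tau$ is replaced by $\tau\times[-1,1]^{I(\tau)}$. Divide the $i$-th interval into $N_i$ equal parts, where $N_i$ is large, even for the walls $H_i$, and odd for the added walls. The division points, including the end points, define new walls. For a one-sided wall, the points $\pm s_i$ together define one wall.

Let $a_i(s_i)$ be the piecewise linear function which takes the values $1,-1,1,\dots$ at the successive division points. Then $a_i(\pm1)=\alpha_i^\pm$, and $a_i$ is an even function for the walls $H_i$. The coordinates $(w,a)$ identify each new chamber over $\tau$ with $C_\tau$. As the distance from a new wall we use $1-|a_i|$ in the inserted part and $|t_i|$ outside it. This defines the smooth structure and the collars.

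Let $u_i(s_i)$ be an odd, smooth, non-decreasing function which equals $s_i$ at the division points, is constant near each of them, and satisfies $u_i'\le2$. Near the boundary of a chamber over $\tau\ne P$ put
\[
\psi=\psi_\tau(u(s),w,a(s)),\qquad\hat g=\pr\circ\psi .
\]
Near $\partial P$ put $\hat g=g\circ\psi_P$.

On one chamber, $u$ is a function of $a$ with derivatives at most $2/\min N_i$. Trivialize $\zeta_\tau$. For large $N_i$, the map $\psi$ is then uniformly $C^1$-close to a member of the compact family $\psi_\tau$. So it is a submersion with an inward kernel. On a transversal it is a covering of $S^{n-1}$ by a connected manifold, hence a diffeomorphism as $n\ge3$. Thus $\hat g$ satisfies (\ref{corner}) and its link on this chamber is trivial. Its link on $P$ is $(M,g)$.

At a wall with $|s_i|<1$, the reflection of the collar preserves $a_i$ and $u_i$, hence $\hat g$. At a wall with $s_i=\pm1$, the reflection is the identification (\ref{emb}). If $u$ is not exceptional, it preserves $\hat g$ by (b). If $u\in O_\tau$, then by (a) the maps on both sides are positive multiples of $g\circ\psi_P$.

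So near any point of the walls, the restrictions of $\hat g$ to the orthants agree under the reflections, up to smooth positive factors. Choose one of them and extend it by reflection. Patch these local maps by a partition of unity whose functions are independent of the collar coordinate near each wall. The result is a mirror map, and on each chamber it is a positive multiple of $\hat g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\hat g$ be the mirror map of Proposition \ref{bubbles}, and let $C_1,\dots,C_k$ be the chambers other than $P$. It remains to absorb their links. Here we use $K\ne\emptyset$.

Subtract a small generic constant from $\hat g$. The link is unchanged, and $0$ becomes a regular value on every stratum of the walls. The zero set of $\hat g$ on the boundary of a chamber is homeomorphic to the binding of its link, by the flow of $\xi$. So it is a non-empty manifold of dimension $q-1$. Its part in the corners has dimension at most $q-2$. Hence every chamber has a zero of $\hat g$ in the interior of a facet.

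We choose distinct such zeros $x_j\in\partial C_j$, $j=1,\dots,k$, with at least one of them on $\partial P$. For $q\ge2$ this is clearly possible. For $q=1$, each $C_j$ has exactly two zeros. They link the $C_j$ into cycles and into paths with both ends at $P$. Orient these, and take for $x_j$ the zero by which one leaves $C_j$.

On the wall through $x_j$ take coordinates $z=(z',z'')$ with $\hat g=z'$. Deform $\hat g$ near $x_j$, keeping it even and fixing it on the wall, until $\hat g=z'$ in a neighborhood of $x_j$. Condition (\ref{corner}) is preserved, because the restriction to the wall is a submersion there.

Each $x_j$ has two sides, and each side belongs to a chamber. There are $2k$ sides, and each of the $k+1$ chambers has at least one. Any $k+1$ positive integers with sum $2k$ are the degrees of a tree. So we can join the sides in pairs in such a way that the resulting graph on the chambers is a tree.

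Take a thin compact neighborhood of the walls which has the form $|t|\le\eta$ near each $x_j$. For each pair of sides, attach a handle $D^{n-1}\times[0,1]$ along the corresponding small discs in $\{t=\pm\eta\}$, using the coordinate $z$ at both ends. Extend $\hat g$ by $z'$. The cores of the handles and the segments $\{z=0\}$ form a union of circles $Z$, with a neighborhood $D^{n-1}\times Z$ on which $\hat g=z'$.

In the interior of the resulting manifold, blow up $Z$, and let $E_0$ be the exceptional hypersurface. Multiply $\hat g$ by a positive function of $|z|$ which is $1/|z|$ near $Z$ and $1$ away from $Z$. In the coordinates $z=t_0\omega$, $|\omega|=1$, we get $\hat g=\mathrm{sign}(t_0)\,\omega'$. Since $\omega'$ is an open book on $S^{n-2}$, condition (\ref{corner}) holds along $E_0$. So $\hat g$ is a mirror map for $E_0$ and the strict transforms of the old walls.

Take the defining function $y_0$ to be a function of $|z|$, and the other $y_i$ to be independent of $z$ near $Z$. Then the new transversal is obtained from the old one by replacing each pair of discs with a tube of revolution around an arc of $Z$. On this tube $\hat g$ is a positive multiple of $z'$. So the new link is the connected sum of $(M,g)$ and $k$ trivial open books along a tree. By Lemma \ref{sum} it is equivalent to $(M,g)$. Proposition \ref{alg} completes the proof. \qed

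\section{Some applications}
\subsection{Neuwirth--Stallings fibrations}
\begin{Corollary}
Let $g:S^{n-1}\to\R^p$ be a Neuwirth--Stallings fibration with non-empty link. There are a real algebraic germ $(X,0)$, a polynomial map $f$ with an isolated singularity on $X$, and a homeomorphism $h:(\R^n,0)\to(X,0)$ such that $f(h(sx))=s\,g(x)$ for $x\in S^{n-1}$ and small $s\ge0$. Off the origin, $h$ is a diffeomorphism.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{main} and put $h(\mu(x,r)x)=\varphi(x,r)$.
\end{proof}

Thus the second summand in Looijenga's construction is not needed, once the algebraic structure of $\R^n$ is allowed to be singular at the origin.

\subsection{Monodromy of mixed functions}
The next corollary gives cases where the condition on $M$ is automatic.

\begin{Corollary}\label{auto}
An open book with non-empty binding is realized by a polynomial map if $\dim M=3$, or if the Stiefel--Whitney classes of its page vanish in positive degrees.
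\end{Corollary}
\begin{proof}
Every closed $3$-manifold is a boundary. In the second case, let $F$ be a page. As $M\setminus F\cong(F\setminus K)\times\R^{p-1}$, the quotient $M/F$ is a suspension. The classes $w_i(M)$, $i>0$, vanish on $F$. So they come from $M/F$, and their products are zero. Also $w_{n-1}(M)=w_{n-1}(\zeta)=0$, since $q<n-1$. By Thom's theorem \cite{Th}, $M$ is a boundary.
\end{proof}

\begin{Example}
Let $F$ be a compact manifold with non-empty boundary which is a surface or is stably parallelizable. Let $\phi$ be any diffeomorphism of $F$ equal to the identity near $\partial F$. By Corollary \ref{auto}, $(F,\phi)$ is the Milnor fiber and the monodromy of a mixed polynomial on a real algebraic isolated singularity. As the critical point is isolated, the $a_f$-condition, the transversality of the nearby fibers and the boundary stability considered in \cite{Oka} all hold. So on a singular source these properties put no restriction on $\phi$. For holomorphic functions, in contrast, the monodromy is quasi-unipotent on homology.
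\end{Example}

\begin{Example}
The condition in Theorem \ref{main} is not vacuous. The $5$-manifold $SU(3)/SO(3)$ has an open book with $p=2$, like every closed manifold of odd dimension (\cite{Qu}), but it is not a boundary.
\end{Example}

\begin{Remark}
The construction does not produce a germ $X$ which is non-singular at the origin, even when $M$ is a sphere. So Theorem \ref{main} does not settle the realization problem with source $\R^n$, in particular the conjecture of \cite{BS}. We also leave open the case of an empty binding, where $f$ has an isolated zero. For a fibration $M\to S^{p-1}$ of a manifold which is a boundary, the theorem realizes only its disjoint union with the trivial open book.
\end{Remark}

\end{document}
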